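\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\begin{document}

\pagestyle{myheadings}
\markboth{\sc encodings within one bit of optimal}{\sc encodings within one bit of optimal}

\title{Linear-Time Encodings of Triconnected Planar Graphs \\ within One Bit of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be the number of triconnected planar graphs with $n$ vertices and $f$ faces, counted up to isomorphism. Every coding scheme for these graphs needs $\lfloor\log N\rfloor$ bits in the worst case. We give one that uses at most $\log N+o(1)$ bits, uniformly in $f$, and never more than $\lceil\log N\rceil$ bits. For triangulations, the $o(1)$ term can be made $O(n^{-c})$ for any constant $c$, and the bit count is exactly optimal for almost all $n$. The same bounds hold for plane graphs and for rooted maps. Earlier linear-time schemes exceed $\log N$ by $\Omega(\log n)$ bits. Our encoders and decoders are deterministic and run in $O(n)$ time.
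\end{abstract}

\section{Introduction}
This paper asks how short a binary string $S$ can be if a graph $G$ is to be {\em encoded} into $S$, and {\em decoded} from $S$, in linear time. The graph is unlabeled and simple, and it has $n$ vertices, $m$ edges, and $f$ faces. It belongs to a family of $N$ graphs specified by size parameters, which the decoder receives along with $S$. Counting strings shows that some member of the family needs $\lfloor\log N\rfloor$ bits.\footnote{We write $\log$ for $\log_2$ and $[U]$ for $\{0,\ldots,U-1\}$. Running times are worst-case times on a RAM with $\Theta(\log n)$-bit words and the usual arithmetic operations. They include all precomputation.}

We say that a coding scheme has {\em range} $U$ if it maps the family one-to-one into $[U]$. Writing $X+1$ in binary without its leading 1 turns $X\in[U]$ into a string of at most $\lfloor\log U\rfloor$ bits. In particular, a range below $2N$ gives at most $\lceil\log N\rceil$ bits. If all strings must have the same length, then $\lceil\log U\rceil$ bits suffice and $\lceil\log N\rceil$ are necessary.

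Encodings of planar graphs with $O(m)$ bits go back to Tur\'an~\cite{Turan} and to Keeler and Westbrook~\cite{KW}. He, Kao, and Lu~\cite{HKL99} used canonical orderings to obtain $\frac43m-1$ bits for triangulations and $2.835m$ bits for triconnected plane graphs; see also~\cite{CGHKL}. They asked whether linear time allows the optimal rates of about $1.08$ and $2$ bits per edge, and more generally whether the information-theoretic minimum can be reached efficiently. The rates have since been attained in two ways. Schemes based on separators use $\log N+o(n)$ bits for many families~\cite{HKL00,Lu14}, and related representations also support queries~\cite{BF,CDS,Lu23}. Schemes based on bijections are more precise. Poulalhon and Schaeffer~\cite{PS} represent a triangulation by a tree, which can be stored in $\log\binom{4n}{n}+O(1)$ bits. Fusy, Poulalhon, and Schaeffer~\cite{FPS}, whose work is the closest to ours, represent a triconnected planar graph by a binary tree. They obtain $2m+O(1)$ bits, and also the optimal rate when both $n$ and $f$ are prescribed.

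These bounds are still an unbounded distance from the minimum. Indeed, $\log N=n\log\frac{256}{27}-\frac72\log n+O(1)$ for triangulations, and $\log N=2m-\frac72\log m+O(1)$ for triconnected planar graphs with $m$ edges~\cite{RW82}. The excess is thus about $3\log n$ bits in the first case and $\frac72\log m$ bits in the second. Better compression of the trees cannot remove it. The string records a root of the graph and a root of the tree, so even a perfect numbering of the rooted trees wastes about $2\log n$ bits. A perfect numbering of isomorphism classes was recently given by Kat~\cite{Kat} for fullerenes, which form a family of polynomial size.

We reduce the excess to $o(1)$. For triangulations, we obtain range $(1+O(n^{-c}))N$ for any constant $c$. For triconnected planar graphs with $n$ vertices and $f$ faces, we obtain range $(1+o(1))N$, uniformly over all feasible $f$. The latter bound also holds if only $n$ or only $m$ is prescribed. In each case, $S$ has at most $\lceil\log N\rceil$ bits for every size, and it meets the lower bound $\lfloor\log N\rfloor$ unless $N$ is just below a power of 2. The results extend to graphs with a designated exterior face, as in~\cite{HKL99}, and to rooted maps. We do not attain range exactly $N$. Also, our constants are large, so the schemes are of theoretical interest only.

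Our schemes build on the bijection of~\cite{FPS}, under which a typical graph has $\Theta(n^3)$ descriptions. We let a checksum of certain small subgraphs of $G$ select the description. The decoder sees which description was selected and so learns the checksum. Hence a few of the small subgraphs need not be recorded in full. Conveying information by a choice among equivalent descriptions is the idea of bits-back coding~\cite{HvC}, which has been applied to graphs in~\cite{Kunze,Severo}. Here the bits that make the choice must come from $G$ itself, before any root is available. Exchanging small submaps is a standard device in proofs that almost all maps are asymmetric~\cite{BW85,RW95}. We also use finite-precision arithmetic coding~\cite{WNC}, which Ramabadran~\cite{Ram} applied to strings of fixed weight.

In \S\ref{sec_prelim}, we relate graphs to words and introduce the small subgraphs. In \S\ref{sec_words}, we encode the words. Triangulations are treated in \S\ref{sec_tri} and triconnected graphs in \S\ref{sec_con}. The questions that remain are stated in \S\ref{sec_open}.

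\section{Trees, Words, and Sites}\label{sec_prelim}
Fix an integer $c\ge1$. Throughout, $G$ is a triconnected planar graph with its embedding in the sphere, which is unique up to reflection and computable in linear time. By passing to the dual if necessary, we assume $n\le f\le 2n-4$. We also assume that $n$ exceeds a constant depending on $c$. The finitely many smaller families are numbered perfectly by a table.

The {\em angular map} $Q(G)$ has a black vertex for each vertex of $G$, a white vertex for each face of $G$, and an edge for each incidence between them. Its faces are quadrangles and correspond to the edges of $G$. A {\em dissection} is a simple plane graph, properly colored black and white, whose exterior face is a hexagon, whose other faces are quadrangles, which has an inner vertex, and in which every 4-cycle bounds a face. (These are the irreducible dissections of~\cite{FPS}.) It is {\em complete} if its three outer white vertices have degree 2. For a triangular face $F$ of $G$, let $D(G,F)$ arise from $Q(G)$ by replacing the white vertex $F$ with three white vertices of degree 2, one for each edge of $F$. These lie on the exterior hexagon.

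A {\em tree} is a properly colored plane tree in which each node has three half-edges. A half-edge that is not part of an edge is a {\em stem} and has the color of its node. Walk counterclockwise around a tree. If a stem is immediately followed by three edge sides, a {\em local closure} extends it to the end of the third side, which creates an edge and a quadrangle. Repeat this as long as possible; the outcome is independent of the order. The remaining stems are then attached to a surrounding hexagon so that all the new faces are quadrangles. The result is the {\em closure} of the tree.

\begin{theorem}[see \cite{FPS}]\label{thm_fps}
The following statements hold for maps up to orientation-preserving isomorphism.
\begin{enumerate}
\item\label{fps1} $G\mapsto Q(G)$ is a bijection from the triconnected maps to the colored simple quadrangulations with at least six faces in which every 4-cycle bounds a face. Likewise, $(G,F)\mapsto D(G,F)$ is a bijection onto the complete dissections that have an inner black vertex.
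\item\label{fps2} Closure is a bijection from trees to dissections and takes linear time. The nodes of the tree become the inner vertices.
\item\label{fps3} In a dissection, the half-edges of its tree form the only set with the following properties. It has three half-edges at each inner vertex and none at the outer vertices; it contains a half of every inner edge; and no clockwise cycle leaves each of its vertices through a half-edge of the set. For a complete dissection, this set can be found in linear time.
\end{enumerate}
\end{theorem}

A tree with $i$ black and $j$ white nodes has $\sigma=2j-i+1$ white stems and $2i-j+1$ black stems. We {\em plant} it by marking a white stem. Each node then has two ordered {\em slots}, each of which holds a stem or a child. A node and its descendants form a {\em subtree}. The {\em letter} of a white node tells which of its slots hold black children and which slots of those children hold white nodes. There are 25 letters. The {\em degree} of a letter is the number of white grandchildren it specifies. Listing the letters in preorder gives the {\em tree word}, which determines the planted tree. A sequence of letters is a tree word exactly when the partial sums of $(\text{degree}-1)$ first reach $-1$ at its end.

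Let $W=W(i,j)$ be the set of words of $j$ letters that specify $i$ black children and $j-1$ white grandchildren in total. Recording the slots of white nodes and of black nodes separately identifies such a word with a pair of binary strings $(u,v)$. Here $u$ has length $2j$ and weight $i$, while $v$ has length $2i$ and weight $j-1$. Thus
\[
|W|=\binom{2j}{i}\binom{2i}{j-1}.
\]
By the cycle lemma~\cite{DM}, exactly one of the $j$ cyclic shifts of $w\in W$ is a tree word. So $w$ is equivalent, in linear time, to a planted tree together with a {\em shift} in $[j]$. Since no tree word is a proper prefix of another, a proper factor of $w$ that is a tree word describes a proper subtree. We shall always have
\begin{equation}\label{eq_range}
i\in\{n-3,n-6\},\qquad i-1\le j\le 2i+1.
\end{equation}

We next define the small subgraphs. Let
\begin{gather*}
\kappa=\lfloor(\log n)/400\rfloor,\qquad r=500(c+4),\qquad K=2^{r\kappa},\\
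d=2\kappa+\lceil\log r\rceil+4,\qquad b=2d+7.
\end{gather*}
Then $n^{c+4}\le K\le n^{O(1)}$, $b=\Theta(\log n)$, and $b\le(\log n)/50$.

A {\em tower} is built from a triangle $y_1y_2y_3$ by successively inserting vertices $x_1,\ldots,x_d$ into faces and joining each to the three corners of its face. The first four go into $y_1y_2y_3$, $y_1y_2x_1$, $y_1y_2x_2$, and $y_1x_2x_3$. Each later $x_k$ goes into one of the three faces at $x_{k-1}$. A tower has $2d+1$ inner faces. At every stage, the latest vertex is the only inner vertex of degree 3. Hence an isomorphism of towers that respects the outer triangle preserves the name of each $x_k$. It also preserves the name of each $y_k$, as adjacency to $x_2$ and $x_4$ shows. So there are $3^{d-4}\ge r4^\kappa$ nonisomorphic towers, and none has a nontrivial symmetry.

A {\em value} consists of a {\em class} in $[r]$, a {\em label} of $\kappa$ bits, and a {\em datum} of $\kappa$ bits. We assign the values to the first $r4^\kappa$ towers in lexicographic order. A {\em site} of $G$ is a 3-cycle together with one of its sides, provided that they form a tower with a value or the mirror image of one. To {\em change} a site is to replace it by the tower of another value, keeping the names of all vertices.

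\begin{lemma}\label{lem_sites}
\begin{enumerate}
\item\label{s1} Distinct sites share no face. All sites and their values can be found in $O(n)$ time.
\item\label{s2} Changing a site preserves $n$, $f$, triconnectivity, and the set of the other sites.
\item\label{s3} A 3-cycle whose vertices all have degree $4$ in $G$ has no vertex in any site.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{s1}. Two 3-cycles of a simple plane graph do not cross. So two discs bounded by 3-cycles share no face, are nested, or cover the sphere. If they are distinct and have $2d+1$ faces each, only the first case is possible.

To find these discs, list the 3-cycles in $O(n)$ time~\cite{CN} and root a spanning tree of the dual. Consider the side of a 3-cycle away from the root. Its number of faces is the sum of the subtree sizes below the tree edges entering it, minus the same sum for the tree edges leaving it. This takes $O(1)$ time per 3-cycle. Finally, traverse each disc with $2d+1$ faces once for each of the six namings of its corners, and look up the traversals in a trie of the $r4^\kappa$ towers.

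Statement \ref{s2}. Deleting $x_1,\ldots,x_d$ preserves triconnectivity, because $y_1,y_2,y_3$ are pairwise adjacent. So does inserting a vertex into a triangular face. By Statement~\ref{s1}, all other sites lie outside the changed one, both before and after the change.

Statement \ref{s3}. The vertices $y_1$ and $y_2$ have degree at least 5, so the 3-cycle avoids them. The only inner neighbor of $y_3$ is $x_1$, which has no neighbor outside the site. Hence, if the 3-cycle contains $y_3$, its other two vertices are outside the site, and $y_3$ has degree at least 5. Otherwise, if it meets the site, it consists of three vertices $x_k$. The earliest of these has degree at least $3+2$.
\end{proof}

\begin{lemma}\label{lem_special}
For each value there is a tree word of length $b$, called its {\em special block}, whose tree has $d+3$ black nodes and no black stem. Distinct values have distinct special blocks. Suppose that a special block is a factor of $w\in W$. Then the closure of the tree of $w$ contains the quadrangles of all edges of a tower with that value, and the vertices of this tower are the black nodes of the factor. Substituting another special block changes this tower and nothing else.
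\end{lemma}

\begin{proof}
Surround the tower with a triangle $Y_1Y_2Y_3$, and join $Y_k$ to $y_\ell$ for all $k\ne\ell$. Let $D$ be the complete dissection of this triangulation with exterior face $Y_1Y_2Y_3$, and let $\tau$ be its tree. It has $d+3$ black nodes and $2d+7$ white nodes, hence no black stem. The edge of $D$ from the face $Y_1Y_2y_3$ to $Y_1$ ends on the hexagon, so it is a white stem that survives all local closures. Plant $\tau$ there. Its tree word is the special block, and it determines the tower.

The local closures turn $\tau$ into $D$ minus its hexagon, with stems in place of the edges to the hexagon. This map contains the quadrangles of all edges of the tower, and outside the tower it is the same for all values. None of these local closures passes over the marked stem. They can therefore be performed first whenever $\tau$ is a subtree of a larger tree. The rest of the closure is then independent of the value.
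\end{proof}

\section{A Coding Scheme for Words}\label{sec_words}
We use arithmetic coding in the following form. A {\em process} makes $O(n)$ successive choices. The options of each choice are disjoint intervals $[\alpha,\beta)\subseteq[0,1)$ whose endpoints are rationals of $O(\log n)$ bits. The earlier choices determine these options and whether the process stops. The {\em probability} of an outcome is the product of the lengths of its intervals. The process is {\em fast} if, over a whole run, $O(n)$ time suffices to find the intervals of given options, or the options that contain given points.

\begin{lemma}\label{lem_arith}
Let $Z=2^{O(n)}$ be a positive integer with $O(\log n)$ significant bits. The outcomes of a fast process that have probability at least $(1+n^{-c})/Z$ can be encoded and decoded with range $Z$ in $O(n)$ time.
\end{lemma}

\begin{proof}
Maintain an interval $[L,L+R2^e)$, initially $[0,Z)$, where $R$ is an integer of exactly $\lambda$ bits. For the option $[\alpha,\beta)$, add $\lceil\alpha R\rceil2^e$ to $L$ and replace $R$ by $\lceil\beta R\rceil-\lceil\alpha R\rceil$. Then double $R$ and decrement $e$ until $R$ has $\lambda$ bits again. For a suitable $\lambda=O(\log n)$, the length is multiplied by at least $(\beta-\alpha)(1-n^{-c-2})$. So the final interval has length at least 1 and contains $X=\lceil L\rceil$, which is the code. There are $O(n)$ doublings, and $L$ is computed in $O(n)$ time by postponing all carries to the end. The decoder maintains $y=\lfloor(X-L)/2^e\rfloor$, reading one more bit of $X$ at each doubling. It always takes the option that contains $y/R$.
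\end{proof}

Suppose that a choice has at most $n$ options, whose intended probabilities are known up to relative error $n^{-c-3}$. We multiply the estimates by $1-n^{-c-2}$ and round them up to multiples of $n^{-c-4}$. The results sum to at most 1 and serve as interval lengths. Over a whole run, this {\em rounding} costs only a factor $1-O(n^{-c-1})$ in probability.

Let $p=i/(2j)$ and $q=(j-1)/(2i)$. By (\ref{eq_range}), $\frac15\le p\le\frac35$ and $\frac25\le q\le1$. Let $P$ be the law of independent letters in which a slot of a white node holds a child with probability $p$, and a slot of a black node does so with probability $q$. Each $w\in W$ has probability $p^i(1-p)^{2j-i}q^{j-1}(1-q)^{2i-j+1}$, where $0^0=1$. Since $i$ and $j-1$ are modes of the two binomial laws involved,
\begin{equation}\label{eq_mode}
P(w)\ge\frac1{(2j+1)(2i+1)|W|}.
\end{equation}

Cut $w$ into $h=\lfloor j/b\rfloor$ {\em blocks} $B_1,\ldots,B_h$ of length $b$ and a shorter remainder. There are $25^b\le n^{1/10}$ possible blocks, so we can afford polylogarithmic time for each of them. Call $w$ {\em regular} if, for every possible block $B$, the number of $k$ with $B_k=B$ is within $n^{2/3}$ of $hP(B)$. This can be tested in $O(n)$ time. For a regular word and any function $g$ from blocks to $[0,b]$,
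\begin{equation}\label{eq_avg}
\Bigl|\sum_{k=1}^h g(B_k)-h\,\mathrm{E}_P\,g\Bigr|\le n^{4/5}.
\end{equation}

A letter without black stems has probability at least $(\frac15)^2(\frac25)^4>2^{-10}$. Hence a special block has probability at least $n^{-1/5}$, and {\em every special block is among the blocks of every regular word}. For a regular $w$, define its {\em erasure} $w^\circ\in W$ as follows. For each class, take the first $B_k$ that is a special block of that class, and replace it by the special block with the same class, the same label, and datum zero.

By floating-point arithmetic, we compute in $O(n)$ time an integer $Z$ with $O(\log n)$ significant bits such that
\[
(1+3n^{-c})|W|/K\le Z\le(1+4n^{-c})|W|/K.
\]

\begin{lemma}\label{lem_words}
Each of the following sets can be encoded and decoded with range $Z$ in $O(n)$ time:
\begin{enumerate}
\item\label{w1} the irregular words in $W$;
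\item\label{w2} the erasures of the regular words in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each set we give a fast process to which Lemma~\ref{lem_arith} applies.

Statement \ref{w1}. Choose a block $B$ and a sign uniformly. Let $\xi(B')=\pm(\mathbf 1_{B'=B}-P(B))$ and $\theta=1/\lceil n^{1/3}\rceil$. Choose $h$ blocks independently with probabilities $P(B')(1+\theta\xi(B'))$, and choose the remainder according to $P$. The rounded intervals are tabulated once, and a binary search takes $O(b)$ time per block.

If $w$ is irregular, then $\sum_k\xi(B_k)>n^{2/3}$ for some $B$ and some sign. Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$ and $h=o(n)$,
\[
\prod_k(1+\theta\xi(B_k))\ge\exp(\theta n^{2/3}-\theta^2h)=\exp((1-o(1))n^{1/3}).
\]
By (\ref{eq_mode}), the corresponding outcome has probability at least $2^{n^{1/3}}/|W|>2/Z$.

Statement \ref{w2}. We first generate a uniform $(u,v)\in W$. Choose $v$ bit by bit, taking a 1 with probability equal to the number of remaining ones divided by the number of remaining positions. Then choose $u$ in pieces of $2b$ bits, one for each block, and its remainder bit by bit. For each piece, first choose its weight $x$ from the appropriate hypergeometric law. The $2b+1$ probabilities are estimated by $O(b)$ floating-point operations and then rounded. Next choose the piece uniformly from a table of the $\binom{2b}{x}$ possibilities.

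Since $v$ is already known, the piece determines the block. The block can be special only if $x=d+3$ and the next $2x$ bits of $v$ are ones. We order the table for $x=d+3$ so that the $2^\kappa$ pieces of special blocks with any given class and label are consecutive. Now modify the process. Whenever the block can be special, merge each such group into a single option if its class has not yet appeared. The merged option produces datum zero.

The run that produces $w^\circ$ takes exactly $r$ merged options. Its probability is therefore at least $(1-O(n^{-c-1}))2^{r\kappa}/|W|\ge(1+n^{-c})/Z$.
\end{proof}

\section{A Coding Scheme for Planar Triangulations}\label{sec_tri}
In this section $G$ is a triangulation, $i=n-3$, and $j=2n-5$. The faces at which we allow $G$ to be opened are called {\em ports}, and $t$ denotes their number. For now every face is a port, so $t=2n-4$.

An orientation of the sphere and a port $F$ determine the dissection $D(G,F)$, and hence a tree with $i$ black and $j$ white nodes. A {\em rooting} of $G$ consists of an orientation, a port, a white stem of this tree, and a shift. Thus $G$ has
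\[
M=2t\sigma j=O(n^3)
\]
rootings, and each yields a word in $W$ in linear time.

Conversely, the tree of any $w\in W$ has no black stem. In its closure, the inner white vertices therefore have degree 3 and the outer ones have degree 2. By Theorem~\ref{thm_fps}, $w$ determines in linear time a triangulation $G(w)$ and a rooting of $G(w)$ that yields $w$. Consequently,
\begin{equation}\label{eq_lower}
N\ge|W|/M.
\end{equation}

For each class, take the bitwise exclusive-or of the data of all sites of that class. These $r$ strings together form the {\em checksum} $z\in[K]$ of $G$. Let $w$ be a regular word of $G$. By Lemmas~\ref{lem_sites} and~\ref{lem_special}, $G(w^\circ)$ differs from $G$ only in the data of $r$ sites. There is one such site in each class, and it can be located from $w^\circ$. Therefore {\em $w^\circ$ and $z$ determine $G$ in linear time}. We shall convey most of $z$ through the choice of the rooting, which requires a numbering of the rootings that is unaffected by erasure.

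The {\em skeleton} of $G$ is obtained by changing every site to the all-zero value. It has the same vertices as $G$. We identify its faces with those of $G$ by fixing, for each tower, a bijection between its inner faces and those of the all-zero tower. A {\em flag} is a mutually incident vertex, edge, and face. Each of the $4m$ flags has three {\em neighbors}, obtained by replacing its vertex, its edge, or its face, and taken in this order. The resulting graph of flags is connected. Thus a single flag of the skeleton determines an orientation of the sphere and, by breadth-first search, a numbering of the vertices, faces, and sites. The {\em base flag} of a site is $(y_3,\,y_3y_1,\,y_3y_1x_1)$.

Suppose that every label occurs among the $s$ sites of $G$. This holds whenever $G$ has a regular word. Let $A$ be the set of base flags of the sites with the least frequent label, where ties go to the smallest label. Then
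\begin{equation}\label{eq_A}
1\le|A|\le s/2^\kappa.
\end{equation}
Let each flag of the skeleton outside $A$ point to its first neighbor that is closer to $A$. This defines a forest with roots $A$, in which children are ordered as neighbors are. The {\em key} of a root is the sequence of labels of the sites whose base flags lie in its component, listed in preorder. The keys have total length $s$ and can be radix sorted in $O(n)$ time. If some key occurs exactly once, the root with the lexicographically least such key is the {\em anchor} of $G$. The construction uses only the skeleton and the labels, and it commutes with isomorphisms.

\begin{lemma}\label{lem_number}
The rootings of each graph with an anchor can be numbered by $[M]$, invariantly under isomorphisms, so that the following statements hold.
\begin{enumerate}
\item\label{n1} A rooting and its number can be computed from each other in $O(n)$ time.
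\item\label{n2} If a rooting yields a regular word $w$, then the rooting of $G(w^\circ)$ determined by $w^\circ$ has the same number.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{n1}. The anchor numbers the two orientations, the ports, and the vertices. Given an orientation and a port, take the centroid of the tree, choosing the black one if there are two. Among the black nodes other than the centroid, find the one with the least number. Walk around the tree from the centroid, beginning with the branch that contains this node, and number the white stems as they are met. Combine the numbers of the orientation, port, stem, and shift in mixed radix.

Statement \ref{n2}. The graphs $G$ and $G(w^\circ)$ have the same skeleton and labels, and hence the same anchor. The orientation is unchanged. So is the port, which lies outside the changed sites. In the tree, $r$ subtrees with $O(\log n)$ nodes are replaced. None of them contains the centroid or the marked stem. By Lemma~\ref{lem_special}, each replacement preserves the set of black nodes, the number of white nodes, and the number of white stems. Hence the centroid, the initial branch, the number of the marked stem, and the shift are all unchanged.
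\end{proof}

\begin{lemma}\label{lem_hide}
Suppose that every label occurs in $G$ but $G$ has no anchor. Given the skeleton and one of its flags, all the labels and the checksum can be encoded together in $s\kappa$ bits, and decoded again, in $O(n)$ time.
\end{lemma}

\begin{proof}
Number the sites from the given flag. Write down $z$, $|A|$, the members of $A$, and for each member the first member with the same key. This takes $O(|A|\log n)$ bits, which is $o(s)$ by (\ref{eq_A}). Then write each distinct key once. As every key is repeated, this takes at most $s\kappa/2$ bits. Pad the string with zeros. The decoder rebuilds the forest from the skeleton and $A$. It thereby learns the length of each key and the sites to which its labels belong.
\end{proof}

We can now describe the encoder. It computes the word of an arbitrary rooting. If this word is regular, it looks for the anchor. If the anchor exists, it computes the word $w$ of the rooting numbered $z\bmod M$. The output is $X=gZ+x$, where $g$ and $x\in[Z]$ are defined in three cases.

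{\em Case 1}: One of the words computed is irregular. Then $g=0$, and $x$ encodes that word by Lemma~\ref{lem_words}(\ref{w1}).

{\em Case 2}: The first word is regular, but there is no anchor. Pick a flag $\varphi$ of the skeleton. Overwrite the $s$ labels, in the order given by $\varphi$, with the string of Lemma~\ref{lem_hide}. The new graph has the same skeleton and checksum as $G$. Take any of its words $\tilde w$. By Lemma~\ref{lem_words}, let $x$ encode $\tilde w$ if it is irregular and $\tilde w^\circ$ otherwise. Let $g\in\{1,\ldots,8m\}$ record which alternative holds, together with the position of $\varphi$ in the skeleton that the decoder builds from this word. The encoder finds the position by running the same construction while carrying the vertex names along.

{\em Case 3}: The anchor exists and both words are regular. Then $x$ encodes $w^\circ$ by Lemma~\ref{lem_words}(\ref{w2}), and $g=8m+1+\lfloor z/M\rfloor$.

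The decoder first recovers $g$ and $x$, which takes linear time because $g$ has $O(\log n)$ bits. The value of $g$ identifies the case. In Case 1, the word gives $G$ directly. In Case 2, the decoder builds the graph of the word and reads its labels in the order given by $\varphi$. By Lemma~\ref{lem_hide}, it obtains $z$ and the original labels. It restores the erased data, if any, and then the labels. In Case 3, it builds $G(w^\circ)$ with its rooting. By Lemma~\ref{lem_number}, the number of this rooting is $z\bmod M$. Together with $g$, this gives $z$ and hence $G$.

Since $K\ge n^{c+4}$ and $M=O(n^3)$, inequality (\ref{eq_lower}) shows that the range is
\begin{equation}\label{eq_U}
U=(8m+1+\lceil K/M\rceil)Z=(1+O(n^{-c}))\frac{|W|}{M}\le(1+O(n^{-c}))N.
\end{equation}

The scheme extends to embedded graphs. A {\em plane graph} is a graph with one of $2f$ choices of an orientation and an exterior face, and a {\em rooted map} is a graph with one of its $4m$ flags. The encoder knows how its input corresponds to the output of the decoder, so it can record the choice as one more mixed-radix digit. This multiplies the range by $2f$ or $4m$. An automorphism of a graph with an anchor fixes that flag and is therefore trivial. So every graph with a nontrivial automorphism falls under Case 1 or 2, and there are at most $(8m+1)Z=O(n^{-c}N)$ such graphs. The size of the family is thus also multiplied by $2f$ or $4m$, up to a factor $1-O(n^{-c})$. This proves our first main result.

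\begin{theorem}\label{thm_tri}
Let $c$ be a constant, and let $N$ be the number of $n$-vertex planar triangulations up to isomorphism. These graphs can be encoded with range $(1+O(n^{-c}))N$, using at most $\log N+O(n^{-c})$ bits and never more than $\lceil\log N\rceil$ bits. The encoder and the decoder run in $O(n)$ time. The same holds for plane triangulations and for rooted triangulations, with $N$ counting those objects.
\end{theorem}

{\it Remark.} Since $U\ge N$, (\ref{eq_lower}) and (\ref{eq_U}) give
\[
N\sim\frac{|W|}{M}=\frac1{4m}\cdot\frac{2\,(4n-11)!}{(n-2)!\,(3n-7)!},
\]
in agreement with Tutte's count of rooted triangulations~\cite{Tutte}. The successive differences of $\log N$ thus tend to the irrational number $\log\frac{256}{27}$. A sequence with this property is equidistributed modulo~1 \cite[Chap.~1, Thm.~3.3]{KN}. Hence $\lfloor\log U\rfloor=\lfloor\log N\rfloor$ and $\lceil\log U\rceil=\lceil\log N\rceil$ for all $n$ outside a set of density zero. For these $n$, no scheme has a smaller worst-case length, whatever its running time, with either variable or fixed length.

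\section{A Coding Scheme for Triconnected Planar Graphs}\label{sec_con}
In this section $G$ is any triconnected planar graph with $n\le f$. All estimates are uniform in $f$. The bound (\ref{eq_lower}) relied on every word describing a graph, but the closure of a general tree is not complete. We therefore choose the ports differently.

Let $C$ be the dissection obtained from the angular map of the octahedron by deleting one white vertex. It has three inner black vertices, four inner white vertices, and nine quadrangles. Every color-preserving symmetry of its hexagon extends to $C$, and no inner vertex has two neighbors on the hexagon. A {\em cap} of $G$ is a disc of $Q(G)$ isomorphic to $C$. Its three inner black vertices have degree 4 and bound a face of $G$, called its {\em center}. The cap consists of the quadrangles at these three vertices. Hence the caps can be found in $O(n)$ time, and each quadrangle lies in $O(1)$ of them.

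From now on, the ports are the centers of caps, and the dissection of a port is the complement of its cap in $Q(G)$. It has $i=n-6$ black and $j=f-7$ white inner vertices. By Lemma~\ref{lem_sites}(\ref{s3}), all faces at the vertices of a center lie outside the sites. So changing a site neither creates nor destroys a port.

\begin{lemma}\label{lem_cap}
\begin{enumerate}
\item\label{c1} Gluing $C$ to any dissection along their hexagons, with matching colors, gives the angular map of a triconnected graph.
\item\label{c2} The complement $D$ of a cap is a dissection, and its tree can be found in $O(n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{c1}. The hexagon of a dissection has no chord, since a chord would split it into two faces and leave no inner vertex. So the union is simple. A 4-cycle contained in neither part would have an inner vertex of each part at opposite corners. The one in $C$ would then have two neighbors on the hexagon, which is impossible. Thus every 4-cycle bounds a face, and Theorem~\ref{thm_fps}(\ref{fps1}) applies.

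Statement \ref{c2}. Every quadrangle of $C$ contains an inner vertex of $C$, so every 4-cycle of $D$ bounds a face of $D$. Let $F$ be the center of the cap. Then $D$ lies inside the complete dissection $D(G,F)$, whose tree we can compute. Keep only the half-edges of this tree at the $k$ inner vertices of $D$. At most $k-1$ edges contain two of these $3k$ half-edges, so they meet at least $2k+1$ edges. By Euler's formula, $D$ has exactly $2k+1$ inner edges. Discarding half-edges creates no clockwise cycle. By Theorem~\ref{thm_fps}(\ref{fps3}), the half-edges kept form the tree of $D$.
\end{proof}

Thus each $w\in W(i,j)$ again determines a graph $G(w)$ with a rooting that yields $w$. This graph has $i+6$ vertices and $j+7$ faces. The new difficulty is that its number of ports $t(w)\ge1$ depends on $w$. The next lemma shows that no regular word has substantially fewer ports than the average.

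\begin{lemma}\label{lem_ports}
For $i$ and $j$ as in $(\ref{eq_range})$, one can compute in $O(n)$ time an integer $t_0=\Theta(n)$ such that
\begin{enumerate}
\item\label{p1} $t(w)\ge t_0$ for every regular $w\in W$;
\item\label{p2} the average of $t(w)$ over $W$ is at most $(1+o(1))t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two factors of a block $B$ that are tree words are nested or disjoint. In the planted tree of each maximal such factor, perform all local closures that are possible while the marked stem is left in place. Call these closures and their quadrangles {\em internal}. They remain valid in every word that contains $B$. Let $\gamma(B)\le b$ be the number of copies of $C$ formed by internal quadrangles. Put $\mu=h\,\mathrm{E}_P\,\gamma$ and $t_0=\lfloor\mu\rfloor-\lceil n^{4/5}\rceil$. These numbers are computed by examining all possible blocks.

To see that $\mu=\Omega(n)$, repeat the construction of Lemma~\ref{lem_special} with an octahedron in place of the tower. This gives a tree word of length 13 without black stems whose internal quadrangles contain $C$. Each of $\lfloor b/13\rfloor$ disjoint segments of a random block equals this word with probability at least $2^{-130}$. So $\mathrm{E}_P\,\gamma=\Omega(b)$.

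Statement \ref{p1}. We have $t(w)\ge\sum_k\gamma(B_k)$, and (\ref{eq_avg}) applies.

Statement \ref{p2}. Call a stem of the tree of $w$ {\em open} if no internal closure in $B_1,\ldots,B_h$ extends it. The closure of a tree has as many quadrangles as the tree has stems. So the number of noninternal quadrangles of $Q(G(w))$ is the number of open stems plus 9. Internal quadrangles from different maximal factors share no vertex. Hence every cap is either counted by some $\gamma(B_k)$ or contains a noninternal quadrangle, and
\[
t(w)\le\sum_k\gamma(B_k)+O(1+\text{number of open stems}).
\]
By Lemma~\ref{lem_words}(\ref{w1}), only an $O(1/K)$ fraction of the words are irregular. By (\ref{eq_avg}), the sum therefore has average $\mu+o(n)$. It remains to show that the average number of open stems is $o(n)$. We do so in three steps.

{\em Step 1.} Call a white node {\em large} if the word of its subtree is not contained in one block. We claim that the average number of large nodes is $o(n)$. Under $P$, the increments $(\text{degree}-1)$ have mean $4pq-1<0$, and each equals $-1$ with probability at least $\frac4{25}$. One plus their partial sum, stopped at zero, is a nonnegative supermartingale. It exceeds a positive integer $H$ with probability at most $1/H$. While it is at most $H$, any $H$ consecutive increments $-1$ stop it. So it survives $L$ steps with probability at most
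\[
1/H+\bigl(1-(4/25)^H\bigr)^{\lfloor L/H\rfloor}.
\]
This is arbitrarily small for suitable constants $H$ and $L$. Hence the expected number of positions in a random block that do not start a tree word inside the block is $o(b)$. By (\ref{eq_avg}), every regular word has $o(n)$ large nodes, and the claim follows.

{\em Step 2.} Along the walk around the tree, define a {\em height} that rises by 2 at each stem and falls by 1 at each edge side. Let $e$ be a stem in a subtree $\tau$. Suppose that later in the walk around $\tau$, the height falls below its value just before $e$. We claim that the local closures within $\tau$ extend $e$. A local closure replaces the increments $+2,-1,-1,-1$ by a single $-1$. This preserves the supposed fall as long as $e$ is a stem. When no closure remains possible, each stem is followed by at most two edge sides before the next stem or the end of the walk. Then no such fall can follow any stem, which proves the claim.

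{\em Step 3.} Fix an integer $k\ge2$. For an unmarked stem $e$, let $a_1,a_2,\ldots$ be the nodes on the path from $e$ to the root. Let $\eta(a)$ be the height at the first visit to a node $a$. A subtree together with its parent edge changes the height by $+2$, just as a stem does. Hence a child of $a$ has $\eta$ equal to $\eta(a)-1$ in the first slot and $\eta(a)+1$ in the second. The last visit to $a$ has height $\eta(a)+4$, and the height just before $e$ is at least $\eta(a_1)$.

Call $e$ {\em good} if $a_k$ exists and $\eta(a_\ell)\le\eta(a_1)-5$ for some $\ell\le k$. By Step 2, a good stem is extended within any subtree that contains $a_k$. Now consider all pairs of a planted tree and a stem for which $a_k$ exists. Exchanging the two slots at any subset of $a_2,\ldots,a_k$ preserves $i$ and $j$, and partitions these pairs into groups of size $2^{k-1}$. Within a group, the differences $\eta(a_{\ell+1})-\eta(a_\ell)$ run through all sequences of signs. So the fraction of pairs that are not good is the probability that a simple random walk of $k-1$ steps avoids $-5$, which is $O(k^{-1/2})$.

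For at most $2^k$ stems of a tree, $a_k$ does not exist. If a good stem is open, then the white node among $a_k,a_{k+1}$ is large, and each large node arises in this way from at most $2^{k+2}$ stems. A uniform word gives a uniform planted tree. By Step 1, the average number of open stems is thus at most $O(nk^{-1/2})+2^{k+2}\cdot o(n)$. Since $k$ is arbitrary, it is $o(n)$.
\end{proof}

Let $M_0=2t_0\sigma j=\Theta(n^3)$. A graph with $t$ ports arises from at most $2t\sigma j$ words. By the convexity of $1/t$ and Lemma~\ref{lem_ports}(\ref{p2}),
\begin{equation}\label{eq_lower2}
N\ge\sum_{w\in W}\frac1{2t(w)\sigma j}\ge(1-o(1))\frac{|W|}{M_0}.
\end{equation}

If $G$ has a port, we encode and decode it exactly as in \S\ref{sec_tri}, with $M=2t\sigma j$ for its own number $t$ of ports. Lemma~\ref{lem_cap} provides the conversions between rootings and words. Because changes of sites preserve the ports, Lemma~\ref{lem_number} still holds, and the modified graph in Case 2 has a word. For the same reason, the decoder in Case 3 can compute $M$ from $G(w^\circ)$. In that case $M\ge M_0$ by Lemma~\ref{lem_ports}(\ref{p1}). So the code is less than $(8m+1+\lceil K/M_0\rceil)Z$. One more case is needed.

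{\em Case 4}: $G$ has no port. Its average face degree is $2(n+f-2)/f<4$, so it has a triangular face. Insert three vertices into this face so that they form an octahedron with its corners. The resulting triconnected graph has a port bounded by the new vertices. Each of its ports has a vertex of degree 4 in this octahedron, so it has $O(1)$ ports. A word obtained at the new port lies in $W(i+3,j+6)$ and is irregular by Lemma~\ref{lem_ports}(\ref{p1}). The formula for $|W|$ gives $|W(i+3,j+6)|=O(|W(i,j)|)$. So Lemma~\ref{lem_words}(\ref{w1}) encodes this word with range $O(Z)$, and we place these codes after all the others. The decoder rebuilds the enlarged graph and deletes the three vertices of the port.

By (\ref{eq_lower2}), the total range is
\[
(8m+O(1)+\lceil K/M_0\rceil)Z=(1+o(1))\frac{|W|}{M_0}\le(1+o(1))N.
\]
Only $O(mZ)=o(N)$ graphs fall outside Case 3. Hence almost all graphs in the family are asymmetric, and the extension to plane graphs and rooted maps goes through as in \S\ref{sec_tri}. We have reached our second main result.

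\begin{theorem}\label{thm_con}
Let $N\ge1$ be the number of triconnected planar graphs with $n$ vertices and $f$ faces, up to isomorphism. These graphs can be encoded with range $(1+o(1))N$ as $n\to\infty$, uniformly in $f$. The encoding has at most $\log N+o(1)$ bits and never more than $\lceil\log N\rceil$ bits. The encoder and the decoder run in $O(n)$ time, the latter being given $n$ and $f$. The same holds for triconnected plane graphs and for triconnected rooted maps, with $N$ counting those objects.
\end{theorem}

The decoder can also manage with a single size parameter.

\begin{corollary}\label{cor_one}
The bounds of Theorem~$\ref{thm_con}$ hold for the family of all triconnected planar graphs with $m$ edges, and for the family of all those with $n$ vertices. The decoder is given only $m$ or only $n$, respectively.
\end{corollary}

\begin{proof}
Bender and Wormald~\cite{BW88} proved that the number of triconnected rooted maps with $n$ vertices and $f$ faces is asymptotic to
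\[
\frac1{3^5(n-1)(f-1)}\binom{2n-2}{f+2}\binom{2f-2}{n+2},
\]
uniformly as $\max\{n,f\}\to\infty$. Since almost all the graphs are asymmetric, dividing by $4m$ estimates the number of graphs.

Let $\nu$ be the given parameter, and index the $O(\nu)$ feasible pairs $(n,f)$ by $k$. From a floating-point table of factorials, we obtain in $O(\nu)$ time estimates $R_k$ of the sizes of all the subfamilies, each correct up to a factor $1+o(1)$. Let $R=\max_kR_k$, $\rho_k=\lceil\nu^2R_k/R\rceil$, and $\rho=\sum_k\rho_k$. Replace a code $X$ in subfamily $k$ by
\[
\lfloor X/\rho_k\rfloor\rho+\sum_{\ell<k}\rho_\ell+(X\bmod\rho_k).
\]
The residue modulo $\rho$ identifies $k$, so this map can be computed and inverted in linear time. Its values are less than $((1+o(1))R/\nu^2+1)\rho=(1+o(1))\sum_kR_k$.
\end{proof}

{\it Remark.} For the family with $m$ edges, $\log N-2m+\frac72\log m$ converges~\cite{RW82}. So $\log N$ is within $\varepsilon$ of an integer for only an $O(\varepsilon)$ fraction of the $m$ in $[2^k,2^{k+1})$, once $k$ is large. Corollary~\ref{cor_one} therefore meets the lower bound $\lfloor\log N\rfloor$ for all $m$ outside a set of density zero.

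\section{Open Problems}\label{sec_open}
Our schemes may spend one bit too many when $N$ lies just below a power of 2. We do not know whether this bit can be saved for every size in linear time. For triangulations, Theorem~\ref{thm_tri} reduces the question to one in number theory: it would suffice to find a constant $c$ such that $\log N$ is at distance at least $n^{-c}$ from the integers for all large $n$. A stronger goal is range exactly $N$, which we do not know how to achieve for unrooted graphs even in polynomial time. It is also natural to seek $\log N+O(1)$ bits for all unlabeled planar graphs, where the separator-based schemes leave an excess of $o(n)$ bits.

\end{document}
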